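\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\CFK}{\widehat{CFK}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\cH}{\mathcal H}
\newcommand{\s}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PD}{PD}

\title{Knot Floer homology in double branched covers of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\wt K$ be the preimage of a knot $K\subset S^3$ in its double branched
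cover $\Sigma^2(K)$, and let $\s_0$ be the spin structure. Grigsby proved that
$\HFK(\Sigma^2(K);\wt K,\s_0)\cong\HFK(S^3;K)$ for two-bridge knots, and Levine
conjectured the same for all knots with thin knot Floer homology. We establish
the isomorphism, over $\Z$, for every knot that has a doubly-pointed Heegaard
diagram with exactly $\det K$ generators, and we compute its effect on absolute
Maslov gradings. This proves Levine's conjecture for alternating knots and for
$(1,1)$--knots. For alternating knots we show that the full complexes
$CFK^\infty$ agree as well, up to a shift of $-\sigma(K)/4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an oriented knot in $S^3$, with signature $\sigma(K)$ and determinant
$\det K$. Its preimage $\wt K$ in the double branched cover $\Sigma^2(K)$ is
nullhomologous. It therefore has knot Floer homology groups
$\HFK_d(\Sigma^2(K);\wt K,\s,i)$ \cite{OSknot,Ras}, indexed by a Maslov grading
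$d$, a Spin$^c$ structure $\s$ and an Alexander grading $i$. We write $\s_0$ for
the Spin$^c$ structure induced by the unique spin structure on $\Sigma^2(K)$.

Grigsby \cite[Theorem 4.3]{Gri} proved that
\begin{equation}\label{eq:iso}
\HFK(\Sigma^2(K);\wt K,\s_0)\cong\HFK(S^3;K),
\end{equation}
preserving relative gradings, when $K$ is a two-bridge knot. In a footnote she
suggested that something similar might hold more widely, for instance for
alternating knots. Levine \cite{Lev} computed the left side for more than fifty
three-bridge knots. He found that \eqref{eq:iso} fails in general, and he
conjectured that it holds over $\F=\Z/2$, up to a shift of the Maslov grading,
whenever $K$ is \emph{thin}. This means that $\HFK(S^3;K)$, with coefficients in
$\F$, lies on a single diagonal $d-i=\delta$.

For arbitrary knots, Hendricks \cite{Hen} showed that the rank of the left side
of \eqref{eq:iso} over $\F$ is at least that of the right side; see also
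\cite{HLS}. Alfieri, Celoria and Stipsicz \cite{ACS} computed the full complex of
$\wt K$ in every Spin$^c$ structure for the torus knots $T_{2,2n+1}$. They also
announced further results on alternating knots, of which we know no published
account.

Every Heegaard diagram for $K$ has at least $\det K$ generators. We study the
case of equality.

\begin{definition}\label{def:strong}
A doubly-pointed Heegaard diagram for $K\subset S^3$ is \emph{strong} if it has
exactly $\det K$ generators.
\end{definition}

Our main result is the following.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.}
\emph{If $K$ has a strong diagram, then $\HFK(\Sigma^2(K);\wt K,\s_0)$ and
$\HFK(S^3;K)$ are isomorphic over $\Z$, with}
\[
\HFK_{2d-i-\frac34\sigma(K)}(\Sigma^2(K);\wt K,\s_0,i)\cong\HFK_d(S^3;K,i).
\]

For a thin knot this change of grading is an overall shift. All alternating
knots and all thin $(1,1)$--knots have strong diagrams, so Levine's conjecture
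holds for both classes. Each class properly contains the two-bridge knots. For
alternating knots we prove more.

\medskip
\noindent\textbf{Corollary \ref{cor:alt}.}
\emph{If $K$ is alternating, then for all $d$ and $i$, over $\Z$,}
\[
\HFK_{d-\sigma(K)/4}(\Sigma^2(K);\wt K,\s_0,i)\cong\HFK_d(S^3;K,i).
\]
\emph{With the same shift, $CFK^\infty(\Sigma^2(K);\wt K,\s_0)$ and
$CFK^\infty(S^3;K)$ are filtered chain homotopy equivalent over $\F$.}
\medskip

As in \cite{Gri}, we lift a Heegaard diagram to the cover and show that every
generator in $\s_0$ is the preimage of a generator downstairs. Grigsby does this
by following a single relator in a cyclic homology group. In a diagram of higher
genus, we show that any other generator in $\s_0$ would give a nonzero vector in
the kernel of a weighted intersection matrix. For a strong diagram the terms of
its determinant cannot cancel, so there is no such vector. The word ``strong''
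and the use of determinants without cancellation come from the work of Levine and
Lewallen \cite{LL} and of Greene and Levine \cite{GL} on strong L--spaces.

We do not settle Levine's conjecture for all thin knots, or for all
quasi-alternating knots.

Section \ref{sec:back} fixes notation and describes lifted Heegaard diagrams.

Section \ref{sec:gr} computes the absolute Maslov grading of a lifted generator,
for any diagram of any knot.

Section \ref{sec:main} proves the main theorem, extends it to $CFK^\infty$, and
applies it to alternating knots and $(1,1)$--knots.

\section{Background and conventions}\label{sec:back}

The right-handed trefoil has signature $-2$. We orient $\Sigma^2(K)$ so that the
covering map preserves orientation.

\subsection{Heegaard Floer homology background}

Let $\cH=(S,\vec\alpha,\vec\beta,w,z)$ be a genus $g$ doubly-pointed Heegaard
diagram for a nullhomologous knot $K$ in a rational homology sphere $Y$. Orient
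all of its curves. We use the following notation.

\begin{itemize}
\item $\iota(p)=\pm1$ is the local intersection number of $\alpha_i$ with
$\beta_j$ at $p\in\alpha_i\cap\beta_j$.
\item A \emph{generator} is a set $\x=\{x_1,\dots,x_g\}$ with
$x_j\in\alpha_{\rho(j)}\cap\beta_j$ for some permutation $\rho=\rho_\x$. Its
absolute Maslov grading is $M(\x)$ and its Alexander grading is $A(\x)$.
\item A \emph{domain} from $\x$ to $\y$ is an integer combination $D$ of the
regions of $\cH$ such that the part of $\partial D$ on the $\beta$ curves has
boundary $\x-\y$.
\item $n_p(D)$ is the multiplicity of $D$ at $p$, averaged over the four
quadrants if $p$ is an intersection point. We put $n_\x=\sum_jn_{x_j}$, and write
$e(D)$ for the Euler measure.
\end{itemize}

We need the following standard facts \cite{OS3,OSknot,Lip}.

\begin{enumerate}
\item[(H1)] There is a domain from $\x$ to $\y$ if and only if $\x$ and $\y$ lie
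in the same Spin$^c$ structure. A domain from $\x$ to itself is a multiple of
$[S]$.
\item[(H2)] A domain $D$ from $\x$ to $\y$ has Maslov index
$\mu(D)=e(D)+n_\x(D)+n_\y(D)$, and
\[
M(\x)-M(\y)=\mu(D)-2n_w(D),\qquad A(\x)-A(\y)=n_z(D)-n_w(D).
\]
\item[(H3)] If $Y=S^3$, then $\sgn(\rho_\x)\prod_j\iota(x_j)=\pm(-1)^{M(\x)}$,
with a sign independent of $\x$, and
$\sum_\x(-1)^{M(\x)}T^{A(\x)}=\Delta_K(T)$.
\end{enumerate}

Setting $T=-1$ in (H3) shows that a diagram for $K\subset S^3$ is strong exactly
when $M-A$ has the same parity on all generators. The differential of $\CFK$
preserves $A$ and lowers $M$ by one, so it vanishes for a strong diagram.

\subsection{Lifted Heegaard diagrams}\label{sub:lift}

Let $\cH$ be a diagram for $K\subset S^3$, let $\pi\colon\Sigma^2(K)\to S^3$ be
the covering map, and let $\tau_2$ be the deck transformation. The surface
$\wt S=\pi^{-1}(S)$ is a double cover of $S$ branched at $w$ and $z$. We keep the
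names $w,z$ for their preimages. Each $\alpha$ or $\beta$ curve bounds a disk
disjoint from $K$, so it has two lifts. Call these
$\wt\alpha_i,\tau_2\wt\alpha_i$ and $\wt\beta_j,\tau_2\wt\beta_j$, and give them
the lifted orientations. They form a genus $2g$ diagram $\wt\cH$ for
$\wt K\subset\Sigma^2(K)$; see \cite[Section 3]{Lev}.

For $p\in\alpha_i\cap\beta_j$, let $\wt p$ be the lift of $p$ on $\wt\beta_j$, and
set
\[
\eta(p)=\begin{cases}+1&\text{if }\wt p\in\wt\alpha_i,\\
-1&\text{if }\wt p\in\tau_2\wt\alpha_i.\end{cases}
\]

Following \cite{Gri}, put $f(\x)=\pi^{-1}(\x)$. The map $f$ is a bijection from
the generators of $\cH$ to the $\tau_2$--invariant generators of $\wt\cH$. It
satisfies
\begin{equation}\label{eq:A}
A(f(\x))=A(\x)
\end{equation}
by \cite[Section 3]{Lev}.

The group $H_1(\Sigma^2(K))$ has odd order, and $\tau_2$ acts on it by $-1$.
Hence $\s_0$ is the only Spin$^c$ structure fixed by $\tau_2$. Since $\tau_2$ is
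an automorphism of $\wt\cH$, every $f(\x)$ lies in $\s_0$, and $\tau_2$ permutes
the generators in $\s_0$.

\subsection{Example: the right-handed trefoil}\label{sub:trefoil}

The usual genus one diagram has three generators $a,b,c$, with $(M,A)$ equal to
$(0,1)$, $(-1,0)$ and $(-2,-1)$. It is strong. For suitable orientations and
lifts, $\iota$ and $\eta$ both take the values $+1,-1,+1$ on $a,b,c$. The lifted
diagram has five generators:
\[
f(a),\quad f(b),\quad f(c),\quad\{\wt a,\tau_2\wt c\},\quad\{\wt c,\tau_2\wt a\}.
\]
Theorem \ref{thm:gr} below places the first three in Maslov gradings
$\frac12,-\frac12,-\frac32$. Proposition \ref{prop:bij} shows that the last two
lie outside $\s_0$.

\section{Maslov gradings of lifted generators}\label{sec:gr}

The diagrams in this section need not be strong.

\begin{theorem}\label{thm:gr}
For every generator $\x$ of every doubly-pointed diagram for $K\subset S^3$,
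\[
M(f(\x))=2M(\x)-A(\x)-\tfrac34\sigma(K).
\]
\end{theorem}

The signature enters in a similar way into the $d_3$ invariant of a contact
branched cover \cite{Ito}. We first show that the formula holds up to a constant
depending only on $K$, and then compute the constant.

\subsection{Reduction to a knot invariant}

\begin{lemma}\label{lem:const}
The number $c(K)=M(f(\x))-2M(\x)+A(\x)$ depends only on $K$. It is zero for the
unknot.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:const}]
Let $D$ be a domain from $\x$ to $\y$. Its preimage $\wt D$ is a domain from
$f(\x)$ to $f(\y)$, with the same multiplicities at $w$ and $z$. The
Riemann--Hurwitz formula, applied to each region, gives
$e(\wt D)=2e(D)-n_w(D)-n_z(D)$. The other two terms in the index formula double.
Thus
\begin{equation}\label{eq:index}
\mu(\wt D)=2\mu(D)-n_w(D)-n_z(D).
\end{equation}
By (H2),
\[
M(f(\x))-M(f(\y))=2\bigl(M(\x)-M(\y)\bigr)-\bigl(A(\x)-A(\y)\bigr).
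\]
So the number in question is the same for all generators of a given diagram.

Two diagrams for $K$ are related, up to diffeomorphism, by finger moves,
handleslides and stabilizations away from $w$ and $z$, and by their inverses
\cite[Section 3]{OSlink}. After each of these three moves, a generator $\x$ has a
counterpart $\x'$ with the same gradings. For a finger move, $\x'=\x$. For a
stabilization, $\x'$ is $\x$ together with the new point. For a handleslide,
$\x'$ is the nearest generator, joined to $\x$ by small triangles with
$\mu=n_w=n_z=0$. Each move lifts to two moves of the same kind, under which the
counterpart of $f(\x)$ is $f(\x')$. So the number does not depend on the diagram.

The unknot has a diagram with one generator. Its lift is a diagram for $S^3$ with
one generator. All gradings of these generators are zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gr}}

Choose crossing changes that turn the unknot $U$ into $K$. They are realized by
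surgery on a $\pm1$--framed unlink $L\subset S^3-U$, each of whose $n$ components
has linking number zero with $U$. Let $W$ be the trace of this surgery. Let
$\pi\colon\wt W\to W$ be the double cover branched along $U\times[0,1]$. Then
$\wt W$ is the trace of surgery on the $2n$--component lift of $L$ to
$\Sigma^2(U)=S^3$, and it ends at $\Sigma^2(K)$. We have
\begin{equation}\label{eq:sig}
\chi(\wt W)=2\chi(W),\qquad\sigma(\wt W)-2\sigma(W)=\sigma(K).
\end{equation}
The first equality counts handles. For the second, cap off $(S^3,U)$ with a
trivial disk in $B^4$. This gives a simply connected $4$--manifold $X$ in which
$K$ bounds a nullhomologous disk. The double cover $\wt X$ branched along such a
disk satisfies $\sigma(\wt X)-2\sigma(X)=\sigma(K)$ \cite{Viro}.

Take a doubly-pointed Heegaard triple $(S,\vec\alpha,\vec\beta,\vec\gamma,w,z)$
subordinate to $L$, in the sense of \cite[Section 4]{OS4}. Thus the $\alpha\beta$
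diagram represents $U$ and the $\alpha\gamma$ diagram represents $K$. For
$j\le n$, the curves $\beta_j$ and $\gamma_j$ are a meridian and the framing curve
of a component of $L$, and they meet once. For $j>n$, the curve $\gamma_j$ is a
small translate of $\beta_j$. All the curves lift, and the lifted triple is
subordinate to the lift of $L$. The top generator $\Theta$ of the $\beta\gamma$
diagram lifts to the top generator upstairs.

Fix generators $\x$ for $U$ and $\y$ for $K$. Since $H_1(W)=0$, there is a
triangle class $\psi\in\pi_2(\x,\Theta,\y)$. Write $c_1(\psi)$ for the Chern class
of its Spin$^c$ structure $\s_w(\psi)$ on $W$. The absolute grading is defined in
\cite[Section 7]{OS4} by
\begin{equation}\label{eq:abs}
M(\y)-M(\x)=-\mu(\psi)+2n_w(\psi)
+\tfrac14\bigl(c_1(\psi)^2-2\chi(W)-3\sigma(W)\bigr).
\end{equation}
The same formula holds with $z$ in place of $w$ and $M-2A$ in place of $M$. The
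Spin$^c$ structures $\s_w(\psi)$ and $\s_z(\psi)$ differ by the Poincar\'e dual of
$U\times[0,1]$ \cite{Zem}. This class is zero, because the linking numbers
vanish. Subtracting the two formulas gives
\begin{equation}\label{eq:triA}
A(\x)-A(\y)=n_z(\psi)-n_w(\psi).
\end{equation}

The preimage of the domain of $\psi$ defines a triangle class $\wt\psi$ from
$f(\x)$ to $f(\y)$. Since $\wt W$ also starts at $S^3$, formula \eqref{eq:abs}
applies to $\wt\psi$. By Sarkar's formula \cite{Sar}, the index of a triangle with
domain $D$ is the sum of $e(D)$, the constant $-g/2$, the point measures of $D$ at
two of its vertices, and a signed average intersection number of two sides of
$\partial D$. All of these terms except $e(D)$ double in the cover. Hence
\eqref{eq:index} holds for triangles too.

Now subtract twice \eqref{eq:abs} from the corresponding formula for $\wt\psi$.
Using \eqref{eq:index}, \eqref{eq:sig}, \eqref{eq:triA} and $c(U)=0$, we obtain
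\begin{equation}\label{eq:kappa}
c(K)=\tfrac14\kappa-\tfrac34\sigma(K),\qquad\text{where }
\kappa=c_1(\wt\psi)^2-2c_1(\psi)^2.
\end{equation}
In particular, $\kappa$ does not depend on $\psi$.

It remains to show that $\kappa=0$. The class $c_1(\wt\psi)$ is invariant under
the deck transformation. So rationally it equals $\pi^*\xi$ for a unique
$\xi\in H^2(W;\mathbb Q)$, and $\kappa=2(\xi^2-c_1(\psi)^2)$. Any $h\in H_2(W)$ is
represented by a triply periodic domain $P$, and adding $P$ to $\psi$ changes
$c_1(\psi)$ by $2\PD(h)$ \cite[Section 8]{OS3}. The preimage of $P$ represents the
transfer of $h$, whose Poincar\'e dual is $\pi^*\PD(h)$. So $\xi$ also changes by
$2\PD(h)$, and $\kappa$ changes by $8\langle\xi-c_1(\psi),h\rangle$. This must
vanish for all $h$. Therefore $\xi=c_1(\psi)$ and $\kappa=0$. \qed

\section{$\HFK$ for double branched covers of knots with strong diagrams}
\label{sec:main}

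\begin{theorem}\label{thm:main}
Let $\cH$ be a strong diagram for $K\subset S^3$. Then $f$ induces an isomorphism
\[
f_*\colon\HFK(S^3;K)\longrightarrow\HFK(\Sigma^2(K);\wt K,\s_0)
\]
over $\Z$. It sends the bigrading $(d,i)$ to $(2d-i-\frac34\sigma(K),\,i)$.

If $K$ is thin, on the diagonal $d-i=\delta$, then $f_*$ shifts every Maslov
grading by $\delta-\frac34\sigma(K)$.
\end{theorem}

The theorem follows from a statement about generators.

\begin{proposition}\label{prop:bij}
If $\cH$ is strong, then every generator of $\wt\cH$ in $\s_0$ is
$\tau_2$--invariant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:bij} and Section \ref{sub:lift}, the map $f$ is a
bijection from the generators of $\cH$ to the generators of $\wt\cH$ in $\s_0$.
Its effect on gradings is given by \eqref{eq:A} and Theorem \ref{thm:gr}. In
particular, two generators in $\s_0$ with the same Alexander grading have Maslov
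gradings that differ by an even integer. So the differential vanishes in $\s_0$,
as it does for $\cH$. The last assertion holds because $2d-i=d+\delta$.
\end{proof}

We need two lemmas for Proposition \ref{prop:bij}. For a generator $\x$ of $\cH$,
put
\[
\varepsilon(\x)=\sgn(\rho_\x)\prod_{j=1}^g\iota(x_j)\,\eta(x_j).
\]

\begin{lemma}\label{lem:sign}
If $\cH$ is strong, then $\varepsilon(\x)$ is the same for all generators $\x$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sign}]
The cover $\wt S\to S$ has a monodromy homomorphism $H_1(S-\{w,z\})\to\{\pm1\}$.
It is trivial on the $\alpha$ and $\beta$ curves, and equals $-1$ on small circles
about $w$ and $z$. If $D$ is a domain from $\x$ to $\y$, the monodromy of
$\partial D$ is therefore
\[
(-1)^{n_w(D)+n_z(D)}=(-1)^{A(\x)-A(\y)}.
\]
Up to whole $\alpha$ and $\beta$ curves, $\partial D$ is a union of loops made of
$\alpha$ arcs and $\beta$ arcs. Their corners are the points $x_j$ and $y_j$ for
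which $x_j\ne y_j$. Lift the $\alpha$ arcs to the curves $\wt\alpha_i$ and the
$\beta$ arcs to the curves $\wt\beta_j$. Consecutive lifts fail to meet over a
corner $p$ exactly when $\eta(p)=-1$. So the monodromy also equals
$\prod_j\eta(x_j)\eta(y_j)$. Together with (H3), this gives
\[
\varepsilon(\x)\varepsilon(\y)=(-1)^{(M(\x)-A(\x))-(M(\y)-A(\y))}.
\]
The right side is $1$ for a strong diagram.
\end{proof}

\begin{lemma}\label{lem:balance}
Let $D$ be a linear combination of the regions of any Heegaard diagram with
oriented curves. For an intersection point $q$, let $m_D(q)$ be the average of the
coefficients in $\partial D$ of the two $\beta$ segments adjacent to $q$. Then for
each $\alpha$ curve,
\[
\sum_{q\in\alpha}\iota(q)\,m_D(q)=0,
\]
where the sum is over all intersection points on that curve.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:balance}]
Choose oriented coordinates at $q$ in which $\alpha$ is the horizontal axis,
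directed to the right, and the $\beta$ curve is the vertical axis. The latter is
directed upward exactly when $\iota(q)=1$. Let $d_1,\dots,d_4$ be the
multiplicities of $D$ in the four quadrants, numbered as usual. The coefficient of
an oriented segment in $\partial D$ is the multiplicity on its left minus the
multiplicity on its right. Hence
\[
\iota(q)\,m_D(q)=\tfrac12(d_2+d_3)-\tfrac12(d_1+d_4).
\]
This is the drop, at $q$, in the average of the multiplicities on the two sides of
$\alpha$. These drops sum to zero around the closed curve $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bij}]
Let $\uu$ be a generator of $\wt\cH$ in $\s_0$. For each $j$ there are points
$p_j,q_j\in\beta_j$ such that $\uu$ meets $\wt\beta_j$ in $\wt p_j$ and meets
$\tau_2\wt\beta_j$ in $\tau_2\wt q_j$. Suppose that $\uu\ne\tau_2\uu$. Then
$p_j\ne q_j$ for at least one $j$.

\emph{Step 1: a linear relation.}
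Since $\tau_2\uu$ also lies in $\s_0$, there is a domain $D$ from $\uu$ to
$\tau_2\uu$. Subtract a multiple of $[\wt S]$ so that $n_w(D)=0$. Then
$D+\tau_2D$ is a domain from $\uu$ to itself with multiplicity zero at $w$. By
(H1), $\tau_2D=-D$.

For an intersection point $p$ of $\cH$, set $m(p)=m_D(\wt p)$. Then
$m_D(\tau_2\wt p)=-m(p)$. If $p\in\alpha_i$, the lift of $p$ on $\wt\alpha_i$ is
$\wt p$ when $\eta(p)=1$ and $\tau_2\wt p$ when $\eta(p)=-1$. In both cases it has
intersection sign $\iota(p)$, and $m_D$ takes the value $\eta(p)m(p)$ there. Lemma
\ref{lem:balance}, applied to $\wt\alpha_i$, gives
\begin{equation}\label{eq:rel}
\sum_{j=1}^g\ \sum_{p\in\alpha_i\cap\beta_j}\iota(p)\,\eta(p)\,m(p)=0
\qquad(i=1,\dots,g).
\end{equation}

\emph{Step 2: the function $m$ does not change sign along any $\beta_j$.}
Let $b_j$ be the part of $\partial D$ on $\wt\beta_j$. It is an integral
$1$--chain on a circle, with boundary $\wt p_j-\wt q_j$. There are two cases.
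\begin{itemize}
\item If $p_j=q_j$, then $b_j$ is a multiple of $\wt\beta_j$, and $m$ is constant
on $\beta_j$.
\item If $p_j\ne q_j$, then for some integer $k$ the chain $b_j$ has coefficient
$k$ on one of the two arcs between $\wt p_j$ and $\wt q_j$, and $k+1$ on the
other. So on $\beta_j$ we have $k\le m\le k+1$, and
$m(p_j)=m(q_j)=k+\frac12\ne0$.
\end{itemize}
In both cases we can write
\[
m(p)=v_j\,\omega(p)\quad\text{for all intersection points }p\in\beta_j,
\]
where $v_j\in\{-1,0,1\}$, the weights $\omega(p)$ are nonnegative, and
\begin{equation}\label{eq:pos}
\omega(p_j)>0,\qquad\omega(q_j)>0.
\end{equation}
Indeed, if $b_j\ne0$, take $v_j=\sgn m(p_j)$ and $\omega=|m|$ on $\beta_j$. If
$b_j=0$, take $v_j=0$ and $\omega=1$ on $\beta_j$. The vector $v=(v_j)$ is
nonzero, since $p_j\neq q_j$ for some $j$.

\emph{Step 3: a weighted determinant.}
Define a $g\times g$ matrix $B$ by
\[
B_{ij}=\sum_{p\in\alpha_i\cap\beta_j}\iota(p)\,\eta(p)\,\omega(p).
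\]
Equation \eqref{eq:rel} says that $Bv=0$. Expanding the determinant, we get
\begin{equation}\label{eq:det}
0=\det B=\sum_\x\varepsilon(\x)\prod_{j=1}^g\omega(x_j),
\end{equation}
where $\x$ runs over the generators of $\cH$. By Lemma \ref{lem:sign} the signs
$\varepsilon(\x)$ all agree. So every term of \eqref{eq:det} is zero.

We finish by finding a nonzero term, using the decomposition of lifted generators
from \cite[Section 3]{Lev}. Form a bipartite multigraph with a vertex for each
$\alpha_i$ and each $\beta_j$. Give it one edge for each entry of the list
$p_1,q_1,\dots,p_g,q_g$, joining the two curves through that point. Since $\uu$
has one point on each lifted curve, every vertex has degree two. The graph is
thus a union of cycles of even length. Taking alternate edges in each cycle gives
a generator $\x$ of $\cH$ with $x_j\in\{p_j,q_j\}$ for all $j$. By
\eqref{eq:pos}, its term in \eqref{eq:det} is nonzero. This is a contradiction.
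\end{proof}

\begin{remark}
For the two non-invariant generators in Section \ref{sub:trefoil}, the left side
of \eqref{eq:rel} would be $3k+1$ or $3k+2$. In genus one the proof reduces in
this way to Grigsby's count in a cyclic group.
\end{remark}

\subsection{The full complex}

In this subsection the coefficients are in $\F$.

\begin{theorem}\label{thm:full}
Let $K$ be a quasi-alternating knot with a strong diagram. There is a
$\Z\oplus\Z$--filtered chain homotopy equivalence
\[
CFK^\infty(S^3;K)\longrightarrow CFK^\infty(\Sigma^2(K);\wt K,\s_0)
\]
that shifts the Maslov grading by $-\sigma(K)/4$.
\end{theorem}

We use the equivalent description of $CFK^\infty$ as a finitely generated free
complex $C$ over $\F[U,V]$ \cite{Zem}. Here $U$, $V$ and $\partial$ have
$(M,A)$--degrees $(-2,-1)$, $(0,1)$ and $(-1,0)$. Setting $U=V=0$ gives $\CFK$.
Setting $(U,V)=(0,1)$ or $(U,V)=(1,0)$ gives a complex that computes $\HF$ of the
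ambient manifold, graded by $M$ or by $M-2A$ respectively.

The next lemma is due to Petkova \cite{Pet} for knots in $S^3$. We include a proof
to make clear that it is purely algebraic.

\begin{lemma}\label{lem:thin}
Let $C$ be a finitely generated free bigraded complex over $\F[U,V]$. Suppose that
$H=H_*(C/(U,V))$ lies on the diagonal $M-A=\delta$. Suppose also that the
specializations at $(0,1)$ and $(1,0)$ both have homology $\F$, in degree zero.
Then the bigraded vector space $H$ determines $C$ up to homotopy equivalence.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
After cancellation we may assume that $C=H\otimes\F[U,V]$. Each of $U$, $V$ and
$\partial$ lowers $M-A$ by one. Hence $\partial=U\partial_1+V\partial_2$, where
$\partial_1$ and $\partial_2$ are endomorphisms of $H$ of Alexander degrees $+1$
and $-1$. The equation $\partial^2=0$ makes $H$ a graded module over
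$\Lambda=\F[\partial_1,\partial_2]/(\partial_1^2,\partial_2^2)$, and this module
determines $C$. By hypothesis, $H_*(H,\partial_2)$ is $\F$ in Alexander grading
$-\delta$, and $H_*(H,\partial_1)$ is $\F$ in Alexander grading $\delta$.

The algebra $\Lambda$ is self-injective. So $H$ is the direct sum of a free module
and a module $N$ on which $\partial_1\partial_2=0$. Write $N=N_0\oplus N_1$ as a
graded vector space, with $N_0=\partial_1N+\partial_2N$. Then $N$ is a
representation of the two zigzag quivers
\[
\cdots\longrightarrow N_0^{i-1}\xleftarrow{\ \partial_2\ }N_1^{i}
\xrightarrow{\ \partial_1\ }N_0^{i+1}\xleftarrow{\ \partial_2\ }N_1^{i+2}
\longrightarrow\cdots,
\]
one for each parity of $i$. By Gabriel's theorem, $N$ is a sum of interval modules.

The free part is acyclic for both $\partial_1$ and $\partial_2$. Each interval
contributes two to $\dim H_*(H,\partial_1)+\dim H_*(H,\partial_2)$, one for each
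end. So $N$ is a single interval. It has an end in grading $-\delta$ that meets no
$\partial_2$ arrow, and an end in grading $\delta$ that meets no $\partial_1$
arrow. These conditions determine $N$. The graded dimension of $H$ then determines
the free part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
We use three facts about a quasi-alternating knot $K$.
\begin{itemize}
\item $K$ is thin, with $\delta=\sigma(K)/2$ \cite{OSalt,MOz}.
\item $\Sigma^2(K)$ is an L--space, so $\HF(\Sigma^2(K),\s_0)\cong\F$ \cite{OSdbl}.
\item This group lies in degree $d(\Sigma^2(K),\s_0)=-\sigma(K)/4$ \cite{MOw,LO}.
\end{itemize}
Add $\sigma(K)/4$ to the Maslov grading of the complex of $\wt K$ in $\s_0$. By
Theorem \ref{thm:main} and the first fact, its knot Floer homology now agrees with
that of $K$ as a bigraded vector space. By the other two facts, its
specializations at $(0,1)$ and $(1,0)$ have homology $\F$ in degree zero. The same
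is true of the complex of $K$, so Lemma \ref{lem:thin} applies.
\end{proof}

\subsection{Examples: alternating knots and $(1,1)$--knots}

\begin{corollary}\label{cor:alt}
If $K$ is alternating, then for all $d$ and $i$, over $\Z$,
\[
\HFK_{d-\sigma(K)/4}(\Sigma^2(K);\wt K,\s_0,i)\cong\HFK_d(S^3;K,i).
\]
With the same shift, $CFK^\infty(\Sigma^2(K);\wt K,\s_0)$ and $CFK^\infty(S^3;K)$
are filtered chain homotopy equivalent over $\F$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:alt}]
Ozsv\'ath and Szab\'o \cite{OSalt} associate to a knot projection a doubly-pointed
Heegaard diagram whose generators are the Kauffman states. They show that for an
alternating projection all generators satisfy $M-A=\sigma(K)/2$. The diagram is
therefore strong. Alternating knots are quasi-alternating \cite{OSdbl}, so Theorems
\ref{thm:main} and \ref{thm:full} apply.
\end{proof}

This determines the concordance invariants of $\wt K$ in $\s_0$ defined in
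\cite{GRS} and \cite{ACS}, for every alternating knot $K$. They equal the
corresponding invariants of $K$. For example,
\[
\tau(\wt K,\s_0)=\tau(K)=-\sigma(K)/2.
\]

A \emph{$(1,1)$--knot} is a knot with a doubly-pointed Heegaard diagram of genus
one.

\begin{corollary}\label{cor:11}
Levine's conjecture holds, over $\Z$, for every thin $(1,1)$--knot. It also holds
for every connected sum of thin $(1,1)$--knots and alternating knots.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:11}]
Isotope the curves of a genus one diagram until every bigon contains a basepoint.
The differential of $\CFK$ then vanishes \cite{GMM,GLV}. If the knot is thin, all
generators have the same value of $M-A$, and the diagram is strong.

The standard diagram for a connected sum has one generator for each pair of
generators of the summands, and both gradings add \cite[Section 7]{OSknot}. So
$M-A$ is again constant. Now apply Theorem \ref{thm:main}.
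\end{proof}

For instance, the pretzel knots $P(2,-3,n)$ with $n\ge3$ odd are $(1,1)$--knots
\cite{MSY} and are quasi-alternating \cite{CK}. Theorems \ref{thm:main} and
\ref{thm:full} apply to all of them. Up to mirror image, the first two are the
non-alternating knots $8_{20}$ and $10_{125}$.

\begin{remark}
A diagram for a thin knot may have generators of both signs $\varepsilon$, and then
the terms of \eqref{eq:det} can cancel. Our argument therefore leaves Levine's
conjecture open for thin knots without a strong diagram. We do not know whether
every quasi-alternating knot has one.
\end{remark}

\end{document}
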